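\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}

\title{\textbf{11/6-tough chordal graphs are Hamiltonian}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kabela and Kaiser proved that toughness $10$ forces a Hamilton cycle
  in a chordal graph, and Chen and Tang recently lowered the constant
  to $2$. We show that every $\frac{11}{6}$-tough chordal graph on at
  least three vertices is Hamiltonian, and indeed Hamilton-connected.
  The optimal constant therefore lies between $\frac74$ and
  $\frac{11}{6}$. The proof reduces a tree representation of the graph
  with the help of Rado's theorem on independent transversals.
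\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns the toughness needed to force a Hamilton cycle in
a chordal graph. Let $c(H)$ denote the number of components of a graph
$H$. A graph $G$ is \emph{$t$-tough} if $|S|\geq t\cdot c(G-S)$ for
every set $S$ of vertices with $c(G-S)\geq2$. The notion is due to
Chv\'atal~\cite{chva}, as is the following open problem.

\begin{conj}\label{conj:ch}
  For some constant $t_0$, all $t_0$-tough graphs on at least $3$
  vertices are Hamiltonian.
\end{conj}

The survey~\cite{surv} describes many classes in which the conjecture
holds. Among chordal graphs, toughness $1$ suffices for interval
graphs~\cite{keil} and $\frac32$ for split graphs~\cite{split}, while
Bauer, Broersma and Veldman~\cite{bbv} found non-Hamiltonian chordal
graphs whose toughness tends to $\frac74$.

The first bound valid for all chordal graphs, $18$, was obtained by
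Chen, Jacobson, K\'ezdy and Lehel~\cite{cjkl}. Kabela and
Kaiser~\cite{kk} reduced it to $10$, and Huang~\cite{huang} to $5$.
Very recently, Chen and Tang~\cite{ct} proved that $2$-tough chordal
graphs are Hamilton-connected, answering a question of Bauer, Broersma
and Schmeichel. We show that the threshold is smaller than $2$.

\begin{theorem}\label{t:main}
  Every $\frac{11}{6}$-tough chordal graph on at least $3$ vertices is
  Hamiltonian.
\end{theorem}

This narrows the gap to the lower bound from $\frac14$ to
$\frac1{12}$. We do not decide whether toughness $\frac74$ suffices.

Like the proofs in~\cite{kk,huang,ct}, ours works with a tree
representation and turns toughness into a Hall-type condition. Our
bottom-up construction of the demands is related
to~\cite[Lemma~3.1]{ct}. The main difference is that we allocate the
two cycle edges at a vertex separately. We then have to extend an
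arbitrary pairing to a cycle, a form of induction familiar from Fink's
work on hypercubes~\cite{fink}.

Section~\ref{sec:ports} introduces this setting, and
Section~\ref{sec:units} derives the Hall-type condition. The local
reductions are obtained from Rado's theorem in
Section~\ref{sec:rado}, and are combined to prove
Theorem~\ref{t:main} in Section~\ref{sec:proof}.
Section~\ref{sec:hc} treats Hamilton-connectedness.

\section{Tree representations and ports}
\label{sec:ports}

Let $G$ be a non-complete $\frac{11}6$-tough chordal graph. By
Gavril's theorem~\cite{gavr}, $G$ is the intersection graph of
subtrees $F_v$ ($v\in V(G)$) of a tree $T$. We call the vertices of
$T$ \emph{nodes}, and identify subtrees with their sets of nodes. If
$T$ is as small as possible, then every node of degree $1$ forms one
of the subtrees $F_v$. Choose such a node $r$ as the root; `above'
means closer to $r$.

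A \emph{leaf} is a non-root node without children, and a \emph{fork}
is a node with two children. The \emph{top} of a subtree is its
highest node, and $T_t$ consists of $t$ and its descendants. We may
assume that no node has more than two children, by replacing a node
with a binary tree, both in $T$ and in every $F_v$ containing it. We
may also assume that no fork is the top of any $F_v$: subdivide the
edge above the fork, and add the new node to the subtrees containing
the fork. Deleting the edges from the root and the forks to their
children splits $T-r$ into paths, called \emph{segments}. The lowest
node of a segment, its \emph{bottom}, is a leaf or a fork.

A \emph{system} consists of a rooted tree, a finite set of
\emph{ports}, each equipped with a subtree, and a perfect matching $M$
on the ports. Ports matched by $M$ are \emph{mates}. We speak of a port
as if it were its subtree; thus it may contain a node, meet another
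port, or lie inside a subtree. The system is \emph{solvable} if there
is a perfect matching $N$ on the ports such that ports matched by $N$
meet and $M\cup N$ is a single cycle. If all ports contain the root,
then the system is clearly solvable.

We use four operations. For the first three, it is immediate that
solvability of the new system implies solvability of the old one.
\begin{itemize}
\item To \emph{join} two ports that meet and are not mates, delete them
  and make their mates into mates of each other.
\item To \emph{shrink} a port, replace its subtree by a smaller one.
\item To \emph{prune} a leaf with no port inside it, delete it from the
  tree and from all ports.
\end{itemize}

For the fourth, let $x,y$ be incomparable nodes below a node $t$, and
let $K$ be a proper subset of the ports, closed under taking mates.
Let $B$ be the union of $T_x$, $T_y$ and the paths from $x$ and $y$ to
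$t$. Assume the following.
\begin{enumerate}[(F1)]
\item Every port outside $K$ that meets $B$ contains $t$.
\item For every port $z\notin K$ containing $x$ or $y$, the set $K$ can
  be reduced by joins to two mates, one meeting $z$ and the other
  containing $t$.
\end{enumerate}
To \emph{fold}, extend every port containing $y$ along the path to $x$.
Delete the descendants of $x$, and the branch containing $y$ below the
lowest common ancestor of $x$ and $y$. Finally, replace $K$ by two
mates: $\{x\}$ and the path from $x$ to $t$.

In a solution of the folded system, the two new ports are matched to
old ports, one containing $x$ or $y$ and the other containing $t$. Any
other two matched ports met before the folding, by (F1). Hence (F2)
yields a solution of the old system.

The \emph{system of $G$} has two mates with subtree $F_v$ for each
vertex $v$.

\begin{lemma}\label{l:ham}
  If the system of $G$ can be transformed by the four operations into
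  one whose tree is $\{r\}$, then $G$ is Hamiltonian.
\end{lemma}
\begin{proof}
  The system of $G$ has a solution $N$. Contracting $M$ in $M\cup N$
  gives a cyclic ordering of $V(G)$ in which consecutive vertices are
  adjacent.
\end{proof}

\section{Units and toughness}
\label{sec:units}

We place demands for ports, called \emph{units}, on $T$. A unit has a
node called its \emph{seat}, and one or more \emph{feet} at or below
the seat. A subtree \emph{counts} the unit if it contains the seat and
at least one foot. An \emph{ordinary unit at $t$} has $t$ as its seat
and only foot. For a subtree $X$, let $w(X)$ be the number of units it
counts, let $i(X)$ be the number of ports inside it, and put
\[
  \rho(X)=w(X)-i(X).
\]
We call $X$ \emph{occupied} if $i(X)>0$, and \emph{tight} if it is
occupied and $\rho(X)=3$. We aim at $\rho(X)\geq3$ for all occupied
$X$. The idea is that among three ports, one can always find two that
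are not mates.

For $t\ne r$, let $G_t$ be the subgraph induced by the vertices $v$
with $F_v\subseteq T_t$. Define
\[
  \beta(t)=\max_{S\subseteq V(G_t)}
  \Bigl(\tfrac{11}3\,c(G_t-S)-2|S|\Bigr),
  \qquad \sigma(t)=\beta(t)-\rho(T_t).
\]
The node $t$ is \emph{low} if $\sigma(t)<\frac23$, and it is
\emph{even} or \emph{odd} according to the parity of $w(T_t)$. The
\emph{base} of a segment is its lowest node that is not low, if there
is one. We create the units seated at each node $t\neq r$ from the
leaves upwards.
\begin{itemize}
\item If $t$ is not a fork, it receives the least number of ordinary
  units for which all occupied subtrees $X$ with top $t$ have
  $\rho(X)\geq3$.
\item A fork with no low child receives one unit, whose two feet are
  the bases of the segments of its children.
\item A fork with a low child receives one ordinary unit if the other
  child has $\sigma\geq1$, and no unit otherwise.
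\end{itemize}
Since no port has its top at a fork, occupied subtrees whose top is a
fork also satisfy $\rho\geq3$. A segment is \emph{quiet} if none of its
nodes, except possibly a fork, receives a unit.

\begin{lemma}\label{l:sigma}
  The following hold for every node $t\neq r$.
  \begin{enumerate}[\rm(a)]
  \item $\sigma(t)\geq\frac13$. If $t$ is low, then so are all nodes
    below $t$ on its segment, and the bottom is a fork that received a
    unit.
  \item If $t$ is the top of a tight subtree, then
    $\sigma(t)\geq\frac23$, and $\sigma(t)\geq1$ if $t$ is even.
  \item If $t$ is even, is the top of its segment and has
    $\sigma(t)<1$, then the segment is quiet and contains the top of
    no tight subtree.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We use induction from the leaves. Let $X$ be occupied with top $t$,
  and let $T_{t_1},\dots,T_{t_m}$ be the components of $T_t-X$. Let $C$
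  be the set of vertices of $G_t$ whose subtrees meet both $X$ and
  $T_t-X$. Let $k$ be the number of units seated in $X$ but not counted
  by $X$. Then
  \begin{equation}\label{eq:rho}
    \rho(T_t)=\rho(X)+\sum_j\rho(T_{t_j})+k-2|C|.
  \end{equation}
  Deleting $C$ and optimal sets in the graphs $G_{t_j}$ shows that
  $\beta(t)\geq\frac{11}3+\sum_j\beta(t_j)-2|C|$. Consequently,
  \[
    \sigma(t)\geq\tfrac{11}3-\rho(X)+\Delta,
    \qquad\text{where }\Delta=\sum_j\sigma(t_j)-k.
  \]
  Each of the $k$ units has two feet, and on each of the two
  corresponding segments there is a node $t_j$ at or above the base.
  These two nodes are not low, and different units give disjoint pairs.
  As $\frac23+\frac23-1=\frac13$, we get $\Delta\geq\frac13$ unless
  $X=T_t$, in which case $\Delta=0$. If $t$ is even, then $\rho(T_t)$ is
  even, so $T_t$ is not tight. This proves (b).

  A node that is not a fork and receives a unit is the top of a tight
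  subtree. This applies to all leaves. If a node with one child
  receives no unit, its value of $\sigma$ is at least that of its child,
  as we see by deleting the vertices whose subtrees have their top
  there. At a fork, $\sigma$ is the sum of the values at the children,
  less $1$ if the fork receives a unit. The three rules give at least
  $\frac23+\frac23-1$, $\frac13+1-1$ and $\frac13+\frac13$,
  respectively. This proves (a).

  For (c), if the segment is not quiet, apply (b) to its highest node
  that received a unit. If it is quiet, all its nodes are even, and (b)
  applies to any of them. In both cases $\sigma$ does not decrease from
  there to $t$.
\end{proof}

The values of $\sigma$ and the parities are now fixed for good. We give
the root ordinary units so that $\rho(T)=3$, and we raise the seats of
some units, keeping their feet.
\begin{enumerate}[(R1)]
\item The unit of a low odd fork is called a \emph{reserve}. Its new
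  seat is the parent of the highest low node of the segment of the
  fork.
\item If an even fork has a unit and the top $t$ of its segment is even
  with $\sigma(t)<1$, the new seat is the parent of $t$.
\end{enumerate}

\begin{prop}\label{p:units}
  The root receives at least three units, and every occupied subtree
  $X$ satisfies $\rho(X)\geq3$. If $r\in X\neq T$, then $\rho(X)\geq5$.
\end{prop}
\begin{proof}
  Raising a seat affects only subtrees whose top is on the same
  segment, below the new seat. These were not tight, by
  Lemma~\ref{l:sigma}.

  Let $r\in X\neq T$, and use the notation of the preceding proof with
  $t=r$. Delete $C$ and optimal sets in the graphs $G_{t_j}$. Each
  $G_{t_j}$ leaves a component since $\beta(t_j)>0$, and a vertex with
  subtree $\{r\}$ lies in a further component. Toughness gives
  $2|C|\geq\frac{11}3+\sum_j\beta(t_j)$. By~\eqref{eq:rho},
  $\rho(X)\geq3+\frac{11}3+\Delta\geq5$. This calculation does not
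  depend on the sign of the number of units required at $r$, and the
  case $X=\{r\}$ shows that the number is at least three.
\end{proof}

\section{Tight subtrees and Rado's theorem}
\label{sec:rado}

We shall reduce the system from the leaves upwards, declaring nodes
\emph{finished} as we go. Descendants of finished nodes are finished. A
subtree is \emph{live} unless its top has a finished parent. A live
subtree counts a unit with a finished seat as soon as it contains a
foot, so we regard such a unit as ordinary if it has only one foot. We
maintain two invariants, which hold initially by
Proposition~\ref{p:units}.
\begin{enumerate}[({I}1)]
\item Every live occupied subtree $X$ has $\rho(X)\geq3$, and
  $\rho(T)=3$.
\item Every port containing neither a leaf nor the root counts at least
  five units.
\end{enumerate}

When a leaf is pruned, any seat, foot or base there passes to its
parent. This preserves (I1), and so does moving a unit up to a finished
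node. With each join we discard two units. Units will only be discarded
at nodes that are, or are absorbed into, leaves, and a port is only
shrunk to a subtree containing a leaf. Thus (I2) can fail only when one
branch at a fork has been pruned away. In that situation the fork will
carry at least three units, and we shall turn it into a leaf without
using (I2).

For each unit and leaf $z$, either the path from $z$ to the seat
contains a foot, or every path from $z$ to a foot contains the seat.
This holds initially and is kept by all changes below. Hence $w$ and
$\rho$ are submodular on subtrees with a common leaf. Moreover, a unit
counted by a union of such subtrees is counted by one of them.

Let $Z$ be a live occupied subtree containing a leaf. A set $R$ of
ports is \emph{removable at $Z$} if, for every subtree $X\supseteq Z$,
at most $\rho(X)-3$ ports of $R$ are not inside $X$. Equivalently,
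deleting $R$ and $|R|$ ordinary units in $Z$ keeps $\rho(X)\geq3$ for
all these $X$.

\begin{lemma}\label{l:matroid}
  The removable sets are the independent sets of a matroid. For each
  removable $R$ there is a subtree $W(R)\supseteq Z$ with exactly
  $w(W(R))-3-|R|$ ports inside it that are not in $R$, and these are
  precisely the ports that can be added to $R$. A port inside a subtree
  $Y\supseteq Z$ with $w(Y)=w(Z)$ can be added to any removable set.
\end{lemma}
\begin{proof}
  Let $n(X)$ be the number of ports inside $X$ that are not in $R$. The
  function $w(X)-3-|R|-n(X)$ is nonnegative and submodular for
  $X\supseteq Z$, and vanishes at $T$. Let $W(R)$ be the smallest
  subtree on which it vanishes. A port can be added to $R$ exactly when
  it lies inside $W(R)$. A larger removable set has no more ports
  outside $W(R)$ than $R$ does, so it contains such a port. This is the
  augmentation axiom. Finally, $W(R)\cup Y$ counts the same units as
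  $W(R)$, so it cannot have a larger value of $n$.
\end{proof}

We use this matroid together with the theorem of Rado~\cite{rado}.

\begin{theorem}\label{t:rado}
  Subsets $A_1,\dots,A_k$ of a matroid have distinct representatives
  forming an independent set if and only if $\bigcup_{j\in J}A_j$ has
  rank at least $|J|$ for every $J\subseteq\{1,\dots,k\}$.
\end{theorem}

\begin{lemma}\label{l:step}
  Let $x$ be a finished leaf with at least three ordinary units and a
  port $q=\{x\}$. Let $Z$ be the smallest live subtree containing $x$,
  and let $W=W(\emptyset)$. We can join $q$ to some port and discard two
  units at $x$, preserving {\rm(I1)}, unless the only ports inside $W$
  are $q$ and possibly its mate, and all of them contain $x$. In
  particular, this can be done if $w(Z)\geq6$.
\end{lemma}
\begin{proof}
  Any port inside $W$ that contains $x$, other than $q$ and its mate,
  will do. If $W-x$ is occupied, then (I1) shows that at least three
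  ports inside $W$ contain $x$. Otherwise all $w(W)-3$ ports inside $W$
  contain $x$.
\end{proof}

A \emph{light leg} is a leaf with exactly one port inside it and three
designated ordinary units. A \emph{heavy leg} is a path $T_x$, possibly
a single leaf, with five designated ordinary units, at least three of
them at its leaf. It has exactly two ports inside it. They are mates,
one is the leaf, and the other is all of $T_x$.

A \emph{selection} for a family of legs below a node $s$ is a set of
ports, removable at $T_s$, distributed among the legs as follows. No
chosen port lies inside a leg. A light leg gets one port that contains
it and is not the mate of its own port. A heavy leg gets two ports that
are not mates: a \emph{first} one containing its leaf, and a
\emph{second} one containing its top. Matching these ports with those of
the legs creates paths and cycles together with $M$, and each cycle
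involves at least two legs. If there is no cycle, we can perform all the
joins, leaving one unit of each leg and preserving (I1) for subtrees
containing $T_s$.

\begin{lemma}\label{l:star}
  Let $s$ be a highest finished node. Suppose that the leaves of $T_s$
  lie in $k\geq2$ disjoint legs, and that the other units counted by
  $T_s$ are $p\geq1$ ordinary units at $s$. Suppose also that a subtree
  containing $s$ and a leaf outside $T_s$ always counts at least three
  units not counted by $T_s$. Then there is a selection or a
  \emph{claw}: a subtree $W\supseteq T_s$ that counts exactly two units
  besides those of the legs, and has inside it
  \begin{itemize}
  \item for each light leg $L_j$, the mate $m_j$ of its port;
  \item for each heavy leg $L_j$, two further ports $d_j,m_j$ that are
    mates;
  \end{itemize}
  where each of these ports contains the leaf of $L_j$ and meets no other
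  leg. If all legs are light, every proper subfamily has a selection.
\end{lemma}
\begin{proof}
  Apply Lemma~\ref{l:step} to the leaf of each heavy leg $L_j$, using a
  port $d_j$, and prune up to the top of the leg. Every leg is now a
  leaf $x_j$ with three units and a port $q_j$, whose mate we call
  $m_j$. Let $A_j$ consist of the ports containing $x_j$ other than
  $q_j$ and $m_j$. A removable transversal of the sets $A_j$, together
  with the ports $d_j$, is a selection.

  Suppose that Rado's condition fails for $J$. Let $R$ be a maximal
  removable subset of $\bigcup_{j\in J}A_j$, so $|R|<|J|$, and let
  $W=W(R)$. Apart from $R$, the only ports inside $W$ containing $x_j$
  ($j\in J$) are $q_j$ and possibly $m_j$. If $W-\{x_j:j\in J\}$ were
  occupied, (I1) would give at least $3|J|-|R|>2|J|$ such ports. So it
  is not occupied, and in particular $J=\{1,\dots,k\}$. This proves the
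  last assertion.

  Write $w(W)=3k+\gamma$, where $\gamma\geq p$. Apart from $R$ and the
  ports $q_j$, there are $2k+\gamma-3-|R|\geq k+\gamma-2\geq1$ ports
  inside $W$. Each is some $m_j$ and contains $x_j$ but no other $x_i$.
  By (I1), its union with the path from $x_j$ to $s$ counts at least
  five units, so $\gamma\geq2$. It follows that $\gamma=2$, that
  $|R|=k-1$, and that every $m_j$ occurs and accounts for both extra
  units.

  It remains to deal with $d_j$ for a heavy leg. Its original mate is
  $m_j$. Since $\gamma=2$, the subtree $W$ contains neither the root nor
  a leaf outside $T_s$. Thus $m_j$ contained the original leaf of $L_j$:
  otherwise it counted at most four units, contrary to (I2). We may
  therefore try $m_j$ as the first port in place of $d_j$.

  Let $\mathcal N$ be the matroid in which neither has been used, and
  let $U=\bigcup_iA_i$. In $\mathcal N/d_j$, the set $U$ has rank $k-1$
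  and does not span $m_j$. Hence no subset of $U$ has smaller rank in
  $\mathcal N/m_j$, and $U+d_j$ has rank $k$ there. If there is still no
  selection, Rado's condition fails only for the whole family, and the
  new sets $A_i$ do not span $d_j$. So $d_j$ meets no other leg and lies
  inside the corresponding subtree $W'$.

  For the whole family, the count of ports above used only subtrees
  containing all legs or none. It therefore applies to $W'$ and gives
  $\gamma'\leq2$. If $\gamma'=1$, then $W'$ counts only the units of
  $T_s$. If $\gamma'=2$, it has $m_i$ inside it for $i\neq j$, so it
  counts the same units as $W$. Adding these subtrees $W'$ to $W$, for
  all heavy legs, gives a claw.
\end{proof}

For a claw, put $Y_j=m_j$ if $L_j$ is light and $Y_j=d_j\cup m_j$ if it
is heavy. In our applications $Y_j$ contains $s$. By (I1), it counts
both extra units.

\begin{lemma}\label{l:cycle}
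  Suppose that $k=2$ and a selection creates a cycle. Let $K$ consist of
  the selected ports and those of the legs $T_x,T_y$, and let $t$ be a
  node at or above $s$ for which {\rm(F1)} holds. Call a selected port
  \emph{short} if it misses $t$. Then {\rm(F2)} holds if there are no
  short ports. It also holds if both legs are heavy, no two short ports
  are mates, and each short port meets both legs and contains one of
  their leaves.
\end{lemma}
\begin{proof}
  Let $z$ contain $x$. It suffices to open the cycle so that its ends
  are the port $T_x$ and a selected port that is not short. If the last
  port selected for $T_x$ is not short, omit its join.

  Otherwise both legs are heavy, with selected ports $x_1,x_2$ and
  $y_1,y_2$ in this order, and $x_2$ is short. Its mate is some $y_i$,
  which is not short. If $i=2$, or if $x_2$ contains the leaf of $T_y$,
  use $x_2$ at $T_y$ in place of $y_i$. In the remaining case $x_2$
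  contains the leaf of $T_x$. Interchange $x_1$ and $x_2$. As the mate
  of $x_1$ is $y_2$, one of the previous cases applies.
\end{proof}

After this fold we keep four of the units of the legs, placing them at
the new leaf. Then (I1) holds for subtrees containing this leaf and $t$
by removability, and subtrees avoiding the leaf are unaffected.

\medskip

A claw will usually be turned into the following structure. We call
$T_t$ a \emph{pair} if it has exactly two leaves $x,y$ and counts six
units, as follows. Each leaf has one port inside it, and these two ports
are mates. Each leaf has two ordinary units, and the other two units
have both $x$ and $y$ among their feet. By (I1), there is at most one
more port inside $T_t$, and it contains $x$ and $y$.

\begin{lemma}\label{l:pinch}
  Let $t$ be a highest finished node, and let $T_x,T_y$ be disjoint and
  contain all leaves of $T_t$. Let $K$ be a set of ports, including all
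  those inside $T_x$ or $T_y$, that can be reduced to two mates
  containing $x$ and $y$, respectively. Suppose that there are occupied
  subtrees $X_1\supseteq T_t-T_y$, $X_2\supseteq T_t-T_x$ and
  $X_3\supseteq T_t$, counting only units counted by $T_t$, such that
  $K$ lies inside $X_3$ and
  \[
    w(X_j)-|\{e\in K: e\subseteq X_j\}|=3,\,3,\,4
    \qquad\text{for } j=1,\,2,\,3.
  \]
  Suppose finally that the invariants for subtrees avoiding
  $T_x\cup T_y$ rely on at most two of the units counted by $T_t$. Then
  $T_t$ can be made a pair with leaves $x,y$, in which only those units
  have a foot other than $x$ and $y$.
\end{lemma}
\begin{proof}
  Reduce $K$, shrink the two remaining ports to $\{x\}$ and $\{y\}$, and
  prune below $x$ and $y$. We keep $w(T_t)-|K|+2=6$ units. Give the
  units that are relied on $x$ and $y$ as additional feet, with seat $t$,
  and arrange the others as a pair requires. If a live subtree $X$
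  contains $x$ but not $y$, the units of the pair and the port $\{x\}$
  contribute $3$ to $\rho(X)$. Thus $\rho(X)$ is at least the old value
  of $\rho(X\cup X_1)$. The other cases use $X_2$ and $X_3$ in the same
  way.
\end{proof}

\begin{lemma}\label{l:pair}
  Let $T_c$ be a pair, let its parent $t$ be a highest finished node,
  and suppose that $Z=T_c\cup\{t\}$ counts at least seven units. (Units
  other than the four ordinary ones may have been moved to $t$.) Then,
  preserving {\rm(I1)}, we can either prune all of $T_c$ after two
  joins, or fold at $x,y,t$ and discard two of the four ordinary units.
\end{lemma}
\begin{proof}
  Let $A_x,A_y$ consist of the ports containing $x$ and $y$,
  respectively, other than $\{x\}$ and $\{y\}$. Consider removability at
  $Z$. As $W(\emptyset)-x$ is occupied, at least two ports inside
  $W(\emptyset)$ contain $x$. So $A_x$, and similarly $A_y$, has positive
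  rank. If $\{e\}$ is removable, at least three ports other than $e$
  inside $W=W(\{e\})$ contain $x$ or $y$. This follows from (I1) if
  $W-x-y$ is occupied, and from $w(W)\geq7$ otherwise. Thus
  $A_x\cup A_y$ has rank at least two.

  Take a removable transversal $e\in A_x$, $f\in A_y$. If there is a
  further port $g$ inside $T_c$, we may assume by
  Lemma~\ref{l:matroid} that it is $e$ or $f$. If $e$ and $f$ are not
  mates, join them to $\{x\}$ and $\{y\}$ and prune. Otherwise these four
  ports satisfy (F1) and (F2). Indeed, if $z$ contains $x$, say, join
  $\{y\}$ to $g$ if $g$ exists, and to $f$ if it does not.
\end{proof}

\section{Reducing the tree}
\label{sec:proof}

Let $t\neq r$ be a highest finished node. A reserve of its segment whose
seat is above $t$ is \emph{pending}; it is not counted by $T_t$. Between
the steps of the reduction, $T_t$ will have one of four shapes.
\begin{description}
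\item[Empty.] $T_t=\{t\}$ has at least three units and no port inside it.
\item[Light.] $T_t$ is a path with a light leg, one more unit, and no
  other port inside it. It is \emph{safe} if all four units are at the
  leaf.
\item[Heavy.] $T_t$ is a path with a heavy leg, and with no other unit or
  port inside it.
\item[Pair.] $T_t$ is a pair with leaves $x,y$. Its two non-ordinary
  units and the pending reserve, if any, are \emph{shared}. Each has $x$
  and $y$ as feet, and at most one more foot, which is on the path from
  $x$ to $t$. At least one has no such foot, and we designate one of
  these.
\end{description}
Units that are not designated, including a pending reserve but excluding
the four ordinary units of a pair, are \emph{spare}. A spare unit is
\emph{private} if all its feet are in the legs or, for a pair, in its two
leaves. When a pair is folded, a shared unit with a third foot becomes an
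ordinary unit at that foot. The other remaining units go to the new leaf,
which thus has at least three.

A pair with no private spare unit will always be \emph{hinged}. This
means that its two ports became mates through a join of two ports $a,b$,
and that there is a common ancestor $h$ of $x$ and $y$ such that $b$
contains $h$, while the third feet of the spare units lie in $a\cap T_h$.

Suppose that Lemma~\ref{l:pair} folds a hinged pair. We could instead
have omitted the join of $a$ and $b$, and joined $\{x\}$ to $e$ and
$\{y\}$ to $f$. This would have left $a$ and $b$ as mates. Hence, as long
as the two ports created by the fold are unused, we may \emph{reopen the
hinge}, replacing them by $a$ and $b$. We shall then join $a$ to a port
that was not extended by the fold, and shrink $b$ to $\{h\}$.

A heavy leg is \emph{hinged} if its two ports come from such a fold, it
has two units off its leaf, the lower of them lies in $a\cap T_h$, and the
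upper one or the base of the segment lies in $T_h$.

We maintain the following properties.
\begin{enumerate}[(S1)]
\item If $t$ is low, then $T_t$ is empty, safe, or a pair with a pending
  reserve.
\item Suppose that $t$ is not low, and let $f$ be the base of its
  segment. If $T_t$ is light and not safe, then $f$ is its leaf. If it is
  a hinged pair, then $f\in T_h$. If it is heavy, then $f$ lies in the
  leg; moreover, the leaf is $f$, or has at least four units, or the leg
  is hinged.
\item If $t$ is the top of its segment and is not low, and $T_t$ is a
  hinged pair or is light and not safe, then $\sigma(t)\geq1$.
\end{enumerate}
Units are discarded in twos. Hence a node $t$ that is not low is odd if
$T_t$ is heavy, and even if $T_t$ is light or a pair. The shapes also
ensure the hypothesis on other leaves in Lemma~\ref{l:star}.

Occasionally a fork has to wait, together with its segment. Let $c$ be
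the top of this segment and $s$ the parent of $c$. The fork, and also
$T_c$, will be called \emph{stuck}. In that case the following will hold.
\begin{enumerate}[(W1)]
\item $T_c$ has two legs and one or two spare units. One of them is the
  unit of the fork, and it is private. If it is the only one, both legs
  are heavy.
\item Each leg has ports $m_j$ (and $d_j$) as in a claw, with $m_j$
  containing $s$. These ports contain no other leaf. Apart from the units
  of the leg and the spare units, $Y_j$ counts nothing if there are two
  spare units. Otherwise it counts one unit $\omega$, the same for both
  legs, and $m_j$ counts $\omega$.
\item There is at most one more port inside $T_c$, and it meets both legs.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:main}]
  We may assume that $G$ is not complete, and we verify the condition of
  Lemma~\ref{l:ham}. We process the nodes from the leaves upwards. If an
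  attempt to process a fork finds it stuck, we undo the attempt. Before
  processing a fork or the root, we retry the stuck branches immediately
  below it, until each remaining one is stuck in the current system.

  \medskip\noindent\textbf{Paths.}
  Suppose that $t$ has just been finished, $T_t$ is a path, and the ports
  inside it that miss $t$, if any, are those of a leg. We
  \emph{normalize} $T_t$ by pruning below $t$ and applying
  Lemma~\ref{l:step} for as long as possible. An occupied leaf always has
  at least three units, by the definition of a heavy leg or by (I1). If no
  port remains, $T_t$ is empty.

  Otherwise $w(T_t)\leq w(W)\leq5$, where $W$ is as in
  Lemma~\ref{l:step}. If $w(T_t)=4$, the shape is light. If $w(T_t)=5$,
  the mate of $q$ contains the leaf and lies inside every tight subtree
  containing $T_t$. We shrink it to its intersection with $T_t$, which
  preserves (I1), and the shape is heavy.

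  This handles a node $t\neq r$ that is not a fork, unless its child is
  the top of a pair. In that case we apply Lemma~\ref{l:pair} and
  normalize if $w(T_t)\geq7$. Otherwise $T_t$ is still a pair.

  \medskip\noindent\textbf{Preparing a fork.}
  Let $s$ be a fork. We postpone the case in which $s$ is low and both
  branches are heavy. Finish $s$ and all nodes below it. If $s$ has a
  reserve, replace its feet by $s$. Any other unit of $s$, including one
  raised by (R2), is regarded as spare. Prune empty branches and turn all
  spare units into ordinary units at $s$. Let $p$ denote the current
  number of ordinary units at $s$.

  Every branch that is not heavy contributes to $p$. If $s$ has no unit,
  it has a low child, whose branch is not heavy by (S1). Thus $p\geq1$. If
  a branch is a pair, then $p\geq2$. Indeed, otherwise the pair has no
  reserve and the other branch is heavy. Then neither child is low, and
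  their parities differ, so $s$ is even and has a spare unit.

  We may therefore apply Lemma~\ref{l:pair} to each pair. If a pair
  disappears, $p$ becomes at least $3$. If it is folded, it gives a light
  leg whose port is mated to the path from the leaf to $s$.

  Next consider a heavy leg of a stuck branch. Let $X$ be a live subtree
  containing its leaf, with $d_j$ not inside $X$. Passing to $X\cup Y_j$
  adds the port $d_j$, and if it adds the unit $\omega$, it also adds
  $m_j$. So $\rho(X)\geq4$, and we may join $d_j$ to the port at the leaf.
  Do this for all such legs.

  Then remove from each $m_j$ the nodes of the other branch. There is one
  exception: if $\omega$ is a designated unit of a leg of that branch,
  retain the path down to $\omega$. The ports still count the same units,
  so (I1) is preserved. After pruning, each stuck branch has two light
  legs.

  If there is at most one leg, then $p\geq3$, and normalizing prunes
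  everything below $s$. Otherwise we apply Lemma~\ref{l:star}.

  \medskip\noindent\textbf{A selection exists.}
  First suppose that no branch is stuck. If the selection creates a cycle,
  fold at $t=s$ by Lemma~\ref{l:cycle}. If not, perform the joins and
  prune everything below $s$. In both cases, normalize.

  Now suppose that a branch is stuck. If its port from (W3) exists and is
  not selected, use it at one of the two legs in place of the selected
  port. This is allowed by Lemma~\ref{l:matroid}. Any cycle passes through
  a leg of a stuck branch, and so uses one of the ports $m_1,m_2$ of that
  branch at another leg $L$. Then $L$ carries $\omega$, both $m_1$ and
  $m_2$ contain its top, and neither can be used at any other leg. By
  Lemma~\ref{l:matroid}, either can be added to any removable set. Without
  this join at $L$ there is no cycle, and at most one of $m_1,m_2$ closes
  one. We choose the other. Now perform the joins, prune and normalize.

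  \medskip\noindent\textbf{A claw exists.}
  Here $p\leq2$. If a branch was light or heavy, then by (I1) its subtree
  $Y_j$ counted both extra units even before they were moved. Hence:
  \begin{equation}\label{eq:private}
    \text{if one branch is light or heavy, the other has no private spare
      unit.}
  \end{equation}

  Suppose that a branch $A$ is stuck. By (W1) and~\eqref{eq:private}, the
  other branch $B$ is a pair or stuck. So each has exactly one spare unit,
  and $s$ has none. The unit $\omega$ of $A$ must be the spare unit of
  $B$. If $B$ is a pair, this unit is not private, by (W2). Then $B$ is
  hinged and has no reserve, so $s$ received a unit by (S1) and (S3).
  Since the top of $A$ is odd and that of $B$ is even, $s$ is even and its
  unit is spare, a contradiction.

  Thus $B$ is stuck as well. Before it was shrunk, the port $m_1$ of $A$
  contained a foot of $\omega$, and hence the top of a leg $L$ of $B$. Take
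  a selection for the other three legs, including the ports from (W3) as
  above, and use the unshrunk $m_1$ at $L$. The resulting set is removable
  by Lemma~\ref{l:matroid}. There is no cycle, since a cycle would have to
  use the mates of the ports of two different legs. We join, prune and
  normalize.

  We are left with two branches that are not stuck, and so with two legs.
  By~\eqref{eq:private} there are three cases.

  \emph{Case 1: one branch is heavy and the other is a hinged pair.}
  Here $p=2$. The feet of both spare units were in $T_h$ or in the heavy
  leg $T_y$; for a spare unit of $s$ this follows from (S2). One of the
  two ports $d_j,m_j$ of the heavy leg contains the third foot of a spare
  unit of the pair, and so it meets $a$. Reopen the hinge and join this
  port to $a$. Join its mate to the port at the leaf of $T_y$. This leaves
  $b$ and the port $T_y$ as mates.

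  Apply Lemma~\ref{l:pinch} at $s$ to $T_h$ and $T_y$. For $X_1,X_2$ take
  the claw with one or the other leg deleted, and for $X_3$ take the claw.
  We obtain a pair with a private spare unit. If the unit of $s$ was
  spare, then $\sigma(s)\geq1+\frac23-1$ by (S3). So $s$ is not low unless
  it has a reserve.

  \emph{Case 2: one branch is heavy, and the other is heavy or is light
    and not safe.}
  Neither child is low, so $s$ received a unit with two feet, which lie in
  the legs by (S2). If one branch is light, then $s$ is even and, by (S3),
  not low. The unit of $s$ is one of the two extra units of the claw.

  We declare $s$ stuck in two situations. The first is that both legs are
  heavy and the second extra unit is not on the segment of $s$. Then the
  segment is quiet, this unit is $\omega$, and we name the ports so that
  $m_j$ counts it. The second is that one leg is light and (R2) was applied
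  at $s$. Then each $Y_j$ contains the raised seat, and we name the ports
  so that $m_j$ does. In both situations (W1) and (W2) hold. Also (W3)
  follows from (I1), applied to the claw and to the claw minus either leg.

  Otherwise the second extra unit is at a node $h$ of the segment, with
  $h=s$ if a leg is light. Finish the nodes up to $h$, and name the ports
  so that $m_1$ and $m_2$ contain $h$. Join each $d_j$ to the port at the
  leaf of its leg, and join $a=m_1$ to $b=m_2$. Apply Lemma~\ref{l:pinch}
  at $h$ to the two legs, with $X_1,X_2,X_3$ as in Case~1. Subtrees
  avoiding the legs do not rely on the unit of $s$, so we get a hinged
  pair.

  The node $h$ is not low, so the base lies in $T_h$. If the pair survives
  to the top of the segment, that node is even and has $\sigma\geq1$. For
  two heavy legs this follows from Lemma~\ref{l:sigma}(c), and otherwise
  from the fact that (R2) was not applied.

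  \emph{Case 3: neither branch is heavy.}
  Each branch has one spare unit and $s$ has none. So $s$ either has a
  reserve, or has no unit and is not low. If neither spare unit were
  private, (S1) and (S3) would give $\sigma\geq1$ at both children, and
  $s$ would have a spare unit. Thus one is private, and we form a pair with
  $h=s$ as in Case~2. If the other is not private, the new pair is hinged.
  In that event one child has $\sigma\geq1$, so $s$ has a unit, which must
  be a reserve.

  \medskip\noindent\textbf{A low fork with two heavy branches.}
  Such a fork $s$ is odd. Let $t$ be the seat of its reserve, whose feet
  lie in the legs $L_1,L_2$ by (S2). Let $c$ be the child of $t$ with
  $s\in T_c$. The subtree $T_c$ counts only the ten units of the legs. Call
  the ports inside $T_c$, other than those of the legs, \emph{short}. Each
  short port meets both legs, by (I1) for $T_c-L_1$ and $T_c-L_2$. By (I2),
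  it contains at least one of their leaves $\ell_1,\ell_2$.

  Suppose first that two short ports $g,g'$ are mates. We finish $T_c$ and
  make it a pair by Lemma~\ref{l:pinch}, with $K$ consisting of $g,g'$ and
  the ports of the legs, $X_1=T_c-L_2$ and $X_3=T_c$. If we can name the
  two ports so that $\ell_1\in g$ and $\ell_2\in g'$, join them to the
  ports at these leaves and take $X_2=T_c-L_1$. All spare units of the
  resulting pair are private.

  Otherwise, by symmetry, both contain $\ell_2$ and miss $\ell_1$. By (I1),
  $g\cup g'$ counts two units of $L_1$, so $\ell_1$ has only three. Take
  $X_2=T_c-\ell_1$. By (S2) there are two possibilities.
  \begin{itemize}
  \item The reserve has a foot at $\ell_1$. Join $g'$ to the port at
    $\ell_2$, and join $b=g$ to the port $a=L_1$. We get a pair whose
    leaves are $\ell_1$ and the top of $L_2$. The reserve is its designated
    shared unit, and the pair is hinged with $h=s$.
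  \item The leg $L_1$ is hinged. One of the two ports, say $g$, contains
    the lower of its two units off the leaf. Reopen the hinge, join $g$ to
    $a$, and join $g'$ to the port at $\ell_2$. We get a pair whose leaves
    are $h$ and the top of $L_2$. At most one of its three shared units has
    a third foot, so it has a private spare unit.
  \end{itemize}

  Now suppose that no two short ports are mates. Finish $s$, turn the
  reserve into an ordinary unit at $s$, and apply Lemma~\ref{l:star}. A
  claw is treated exactly as in Case~2. If there are $n$ short ports, then
  $\rho(T_c)-3=4-n$, so the four ports of a selection include all of them.
  If there is no cycle, we join and prune, and $T_c$ becomes empty.
  Otherwise Lemma~\ref{l:cycle} lets us fold at $t$. Subtrees avoiding the
  legs did not rely on the reserve, so we restore it with its foot at the
  new leaf. Then $T_c$ is light and safe. In both cases we finish $T_c$.

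  \medskip\noindent\textbf{Checking (S1)--(S3).}
  The assertions about pairs were checked as they were created; a pair with
  a reserve is removed by Lemma~\ref{l:pair} when the seat is reached.
  The last case above gives (S1) directly.

  Consider any other fork that yields a path counting an even number of
  units. A fold then leaves at least six units, so normalizing prunes
  everything below the fork. Until another unit is counted, the path stays
  empty or safe. This applies at low forks, since an odd one has a reserve,
  and (S1) follows. It also shows that a light shape that is not safe occurs
  only on a segment that is not quiet. So (S3) follows from
  Lemma~\ref{l:sigma}(c).

  For (S2), suppose that the leaf of a light or heavy shape is below the
  base $f$. This leaf either belonged to a safe shape just below $f$, or was
  created by a fold at a node at or above $f$. It has at least four units
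  unless it comes from a hinged pair. In that case the leg is hinged:
  either the pair had a reserve and both spare units were in $T_h$, or it
  had none and $f\in T_h$. A fold leaves two ports, so a light shape of this
  kind is safe. In a heavy shape of this kind, the top of the leg is at or
  above $f$. Finally, a join at such a leaf is followed by pruning at least
  up to $f$, after which the base remains at the leaf. This proves (S2).

  \medskip\noindent\textbf{The root.}
  We treat $r$ like a fork with a single branch. Since $p\geq3$ by
  Proposition~\ref{p:units}, there is no claw, and the procedure prunes
  everything below $r$. Lemma~\ref{l:ham} completes the proof.
\end{proof}

\section{Toughness and Hamilton-connectedness}
\label{sec:hc}

A graph is \emph{Hamilton-connected} if any two of its vertices are the
ends of a Hamilton path. The slack at the root in
Proposition~\ref{p:units} gives this stronger property as well.

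\begin{theorem}\label{t:hc}
  Every $\frac{11}6$-tough chordal graph is Hamilton-connected.
\end{theorem}
\begin{proof}
  Let $G$ be non-complete and let $u\neq v$ be vertices. Construct the units
  as in Section~\ref{sec:units}. Delete one port of $u$, one port of $v$ and
  two units at $r$, and make the remaining ports of $u$ and $v$ mates. By
  Proposition~\ref{p:units}, the invariants (I1) and (I2) hold and the root
  still has at least three units. Sections~\ref{sec:rado}
  and~\ref{sec:proof} do not require mates to have equal subtrees, so the
  system is solvable. Deleting the edge of $M$ between the ports of $u$ and
  $v$ from a solution, and contracting the rest of $M$, gives a Hamilton path
  from $u$ to $v$.
\end{proof}

Theorem~\ref{t:main} also has a consequence for arbitrary graphs. A graph on
$n$ vertices is \emph{fractionally Hamiltonian} if its edges have weights in
$[0,1]$ with sum $n$ such that every nontrivial edge cut has weight at least
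$2$. Wang~\cite[Theorem~1]{wang} proved that a connected graph on at least
three vertices that is not fractionally Hamiltonian has a non-Hamiltonian
chordal spanning supergraph. Adding edges does not decrease toughness, so we
obtain the following improvement of the bound $2$ from~\cite{ct}.

\begin{coro}
  Every $\frac{11}6$-tough graph on at least $3$ vertices is fractionally
  Hamiltonian.
\end{coro}

\end{document}
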